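\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newtheorem*{SGT}{Sylvester-Gallai Theorem}
\newtheorem*{KT}{Kelly's Theorem}
\newtheorem*{thm}{Main Theorem}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\title[A short proof of a Sylvester-Gallai-type theorem]{A short proof of a Sylvester-Gallai-type theorem for complex-representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kelly's complex version of the Sylvester-Gallai Theorem finds a two-point line in any complex-representable matroid of rank at least $4$. Geelen and Kroeker deduced that rank $4(k-1)$ forces a rank-$k$ flat that is the direct sum of a point and a rank-$(k-1)$ flat. We give a simpler proof of their theorem, including its extension to minor-closed classes. The idea is to require the point to lie in a prescribed cocircuit. The same induction also lowers the bound to $3k-2$, and to $2k-1$ for orientable matroids.
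\end{abstract}

\maketitle

\section{Introduction}

A question of Sylvester~\cite{Sylvester} from 1893 was answered in the 1940s by Melchior~\cite{Melchior} and Gallai~\cite{Gallai}.

\begin{SGT}
If a finite subset of the real plane is not collinear, then some line meets it in exactly two points.
\end{SGT}

We work in the language of matroids, which is reviewed in Section~2. A rank-$k$ flat is \emph{ordinary} if all but one of its points lie in a rank-$(k-1)$ flat, and \emph{elementary} if it has just $k$ points. For $k=2$, both notions describe a two-point line. Confirming a conjecture of Motzkin~\cite{Motzkin}, Hansen~\cite{Hansen} showed that real-representable matroids of rank $k+1$ have ordinary rank-$k$ flats for all $k\ge 2$. Over the complex numbers this already fails for $k=2$, but Kelly~\cite{Kelly} showed that one more dimension repairs that case.

\begin{KT}
If a complex-representable matroid has rank at least $4$, then one of its lines has exactly two points.
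\end{KT}

For larger $k$, Barak, Dvir, Wigderson, and Yehudayoff~\cite{Barak} used design matrices to find an ordinary rank-$k$ flat once the rank exceeds a quadratic function of $k$. Dvir, Saraf, and Wigderson~\cite{Dvir} made the bound linear. Geelen and Kroeker~\cite{GK} then derived the following explicit bound from Kelly's Theorem by a matroid argument.

\begin{thm}
Let $k\ge 2$ and let $M$ be a complex-representable matroid. If $r(M)\ge 4(k-1)$, then some rank-$k$ flat of $M$ is ordinary.
\end{thm}

Their argument works in any minor-closed class in which high rank forces a two-point line. We give a simpler proof in that same generality; see Theorem~\ref{general}.

The inductive step in~\cite{GK} contracts two points. Undoing the contraction gives a flat of rank $k+1$ in which the distinguished point has become a set of many points, possibly. Most of the work goes into choosing a rank-$k$ subset of this flat and checking that it is an ordinary flat. We avoid that work by proving more: at the cost of one unit of rank, the distinguished point can be placed in any given cocircuit. We then contract a single point and use a cocircuit in which this contraction merges nothing. The flat supplied by induction pulls back directly to the flat that we want.

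Another route to the Main Theorem is to iterate the recent bound of Kroeker and Lund~\cite{KL} on the number of lines through a point, and then count the points that survive the contractions. That bound rests on an analytic normalization of the representing vectors, so it does not reach the minor-closed statement.

Section~3 contains the whole proof of the Main Theorem, and its only input is Kelly's Theorem. In Section~4 we feed stronger facts about planes into the same induction and obtain the following.

\begin{theorem}\label{sharper}
Let $k\ge 2$. A matroid has an ordinary rank-$k$ flat if it is complex-representable of rank at least $3k-2$, or orientable of rank at least $2k-1$.
\end{theorem}

The corresponding bounds in~\cite{GK} are $4(k-1)$ and $3(k-1)$. We do not settle the conjecture made there that rank $k+2$ suffices in the complex case. For elementary flats, the bound $4^{k-1}$ of~\cite{GK} improves as follows.

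\begin{corollary}
Let $k\ge 1$. Some rank-$k$ flat of a complex-representable matroid $M$ is elementary whenever $r(M)\ge (3^k-1)/2$.
\end{corollary}

The deduction is the usual one. The case $k=1$ is trivial. For $k\ge 2$, put $m=(3^{k-1}-1)/2$, so that $r(M)\ge 3m+1$. Theorem~\ref{sharper} gives a flat that is the direct sum of a point $X$ and a rank-$m$ flat $H$. By induction $H$ contains an elementary rank-$(k-1)$ flat, and its union with $X$ is an elementary rank-$k$ flat.

\section{Matroid background for geometers}

Our reference for matroids is Oxley~\cite{Oxley}. A reader interested only in the complex case may think of a matroid $M$ as a finite family $E(M)$ of complex vectors. The \emph{rank} $r(X)$ of a subfamily $X$ is the dimension of its span, and a \emph{flat} is a subfamily containing every member of $E(M)$ that it spans. Flats of rank $1$, $2$, $3$, and $r(M)-1$ are \emph{points}, \emph{lines}, \emph{planes}, and \emph{hyperplanes}. A \emph{cocircuit} is the complement of a hyperplane.

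Loops (zero vectors) have no effect on our statements, so all matroids are taken to be loopless. The points then partition $E(M)$, and each flat and each cocircuit is a union of points. An intersection of flats is a flat, and a flat properly contained in another has smaller rank. In particular, a flat that does not contain a line contains at most one point of that line.

Let $F$ be a flat of $M$. The \emph{restriction} $M|F$ keeps only the elements of $F$; its flats are the flats of $M$ inside $F$. The \emph{contraction} $M/F$ is the projection of $E(M)\setminus F$ from $F$. It is again loopless, and its rank-$j$ flats are the sets $G\setminus F$, where $G$ is a flat of $M$ of rank $r(F)+j$ containing $F$. Both operations preserve membership in a minor-closed class, such as the complex-representable or the orientable matroids.

Finally, call a point $X$ \emph{$k$-ordinary} if there is a rank-$(k-1)$ flat $H$, disjoint from $X$, such that $H\cup X$ is a flat. Then $H\cup X$ is an ordinary rank-$k$ flat. Taking $H=\emptyset$ shows that every point is $1$-ordinary.

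\section{The proof}

Part (i) below is the general form of the Main Theorem~\cite[Theorem~3.1]{GK}; Kelly's Theorem allows $C=4$ for complex-representable matroids. Part (ii) is the strengthening that drives the induction.

\begin{theorem}\label{general}
Let $C$ be a positive integer and let $\cM$ be a minor-closed class in which every matroid of rank at least $C$ has a two-point line. Let $M\in\cM$.
\begin{itemize}
\item[(i)] If $k\ge 2$ and $r(M)\ge C(k-1)$, then $M$ has a $k$-ordinary point.
\item[(ii)] If $k\ge 1$ and $r(M)> C(k-1)$, then every cocircuit of $M$ contains a $k$-ordinary point.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with two-point lines.

\begin{claim}\label{meet}
In a matroid of $\cM$ with rank greater than $C$, every cocircuit $D$ meets a two-point line.
\end{claim}

\begin{proof}[Proof of claim.]
Contracting a point $Z\subseteq D$ leaves a matroid with a two-point line, so some plane is the union of two lines $L_1$ and $L_2$ through $Z$. We are done if $L_1$ has two points. Otherwise, as at most one point of $L_1$ lies outside $D$, the line $L_1$ has a second point $Z'$ in $D$. Join $Z'$ to a point of $L_2$ other than $Z$. The resulting line lies in $L_1\cup L_2$ and has just one point on each of $L_1$ and $L_2$.
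\end{proof}

We now use induction on $k$. The case $k=1$ is trivial, so let $k\ge 2$. Choose a flat $F$ of rank $C(k-2)$; for (ii), choose it disjoint from the given cocircuit $D$, so that $D$ is also a cocircuit of $M/F$. Then $M/F$ has a line with exactly two points $P$ and $Q$. For (i) this is the hypothesis. For (ii) it is Claim~\ref{meet}, which lets us take $P\subseteq D$. In both cases it suffices to find a $k$-ordinary point of $M$ inside $P$.

The sets $F\cup P$, $F\cup Q$, and $F\cup P\cup Q$ are flats of $M$. Choose a point $Y\subseteq Q$ of $M$ and put
\[
N=\bigl(M|(F\cup P\cup Q)\bigr)/Y .
\]
Then $r(N)=C(k-2)+1$, and $P$ is a cocircuit of $N$, being the complement of the hyperplane $(F\cup Q)\setminus Y$. By (ii) for $k-1$, the matroid $N$ has a point $X\subseteq P$ and a rank-$(k-2)$ flat $H$, disjoint from $X$, whose union is a flat.

Back in $M$, the set $H\cup Y$ is a rank-$(k-1)$ flat and $(H\cup Y)\cup X$ is a flat. Moreover $X$ is a point of $M$, since it is the intersection of the line $X\cup Y$ with the flat $F\cup P$. So $X$ is $k$-ordinary in $M$.
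\end{proof}

\section{The sharper bounds}

The proof of Theorem~\ref{general}(ii) uses the hypothesis on two-point lines only through Claim~\ref{meet}. So, for Theorem~\ref{sharper}, it is enough to verify that claim with $C=2$ for orientable matroids and with $C=3$ for complex-representable matroids. We use two known facts about rank-$3$ matroids.
\begin{itemize}
\item An orientable rank-$3$ matroid with $n$ points has at least $3n/7$ two-point lines, and hence at least two. This is the theorem of Kelly and Rottenberg~\cite{KR} on pseudoline arrangements, read through the topological representation theorem~\cite{Bjorner}.
\item In a complex-representable rank-$3$ matroid, some line has at most three points. This is due to Hirzebruch~\cite{Hirzebruch}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{sharper}]
Let $D$ be a cocircuit of a matroid $M$, which we may take to be simple. If $M$ is orientable and $r(M)\ge 3$, take a plane meeting $D$. At most one of its lines avoids $D$, so one of its two-point lines meets $D$.

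Now let $M$ be complex-representable with $r(M)\ge 4$, and suppose that $D$ meets no two-point line. Let $z\in D$. Hirzebruch's result, applied to a plane of $M/z$, gives a plane $\Pi$ of $M$ that is the union of two or three lines through $z$. The proof of Claim~\ref{meet} rules out two, so call the lines $L_1,L_2,L_3$.

In a representation of $M$, the span of $E(M)\setminus D$ meets the projective plane spanned by $\Pi$ in a line that misses $z$. Choose coordinates in which this line is $x_3=0$, the point $z$ is $[0:0:1]$, and the other points of $L_1,L_2,L_3$ are, respectively,
\[
[1:0:t_1],\qquad [0:1:t_2],\qquad [-1:-1:t_3],
\]
where $t_i$ ranges over a finite set $T_i\subseteq\bC$. Three such points are collinear exactly when $t_1+t_2+t_3=0$, and a point lies in $D$ exactly when its parameter is nonzero. Every line meeting $D$ has at least three points. Hence each $|T_i|\ge 2$ and, for $\{i,j,l\}=\{1,2,3\}$,
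\begin{equation}\label{third}
s\in T_i\setminus\{0\}\ \text{ and }\ t\in T_j\quad\Longrightarrow\quad -s-t\in T_l .
\end{equation}

For each nonzero $s\in T_1$, the involution $t\mapsto -s-t$ therefore exchanges $T_2$ and $T_3$. So $-s$ is the mean of $T_2$ plus the mean of $T_3$, and $T_1$ has only one nonzero element. By symmetry, $T_i=\{0,s_i\}$ with $s_i\ne 0$ for each $i$. Taking $t=0$ in~\eqref{third} now gives $s_1=-s_2=s_3=-s_1$, a contradiction.
\end{proof}

\section{Acknowledgements}

The opening move of the induction, which takes a two-point line in the contraction by a flat of rank $C(k-2)$, is due to Geelen and Kroeker~\cite{GK}. The observation about a plane covered by two lines, used in Claim~\ref{meet}, is also present in their first claim. Projecting from a point while keeping track of the points that do not merge goes back to~\cite{Barak,Dvir}. The complex case of Section~4 is Kelly's argument~\cite{Kelly} with three concurrent lines (reviewed in~\cite[Section~2]{GKprime}), adapted to allow one exceptional line.

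\begin{thebibliography}{99}

\bibitem{Barak}
B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff, Fractional Sylvester-Gallai theorems, \emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 19213--19219.

\bibitem{Bjorner}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M.~Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Dvir}
Z.~Dvir, S.~Saraf, and A.~Wigderson, Improved rank bounds for design matrices and a new proof of Kelly's theorem, \emph{Forum Math. Sigma} 2 (2014), e4.

\bibitem{Gallai}
T.~Gallai, Solution to Problem 4065, \emph{Amer. Math. Monthly} 51 (1944), 169--171.

\bibitem{GK}
J.~Geelen and M.~E.~Kroeker, A Sylvester-Gallai-type theorem for complex-representable matroids, arXiv:2212.03307.

\bibitem{GKprime}
J.~Geelen and M.~E.~Kroeker, Unavoidable flats in matroids representable over prime fields, \emph{Combinatorica} 44 (2024), 1169--1176.

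\bibitem{Hansen}
S.~Hansen, A generalization of a theorem of Sylvester on the lines determined by a finite point set, \emph{Math. Scand.} 16 (1965), 175--180.

\bibitem{Hirzebruch}
F.~Hirzebruch, Arrangements of lines and algebraic surfaces, in \emph{Arithmetic and Geometry, Vol.~II}, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem{Kelly}
L.~M.~Kelly, A resolution of the Sylvester-Gallai problem of J.-P.~Serre, \emph{Discrete Comput. Geom.} 1 (1986), 101--104.

\bibitem{KR}
L.~M.~Kelly and R.~Rottenberg, Simple points in pseudoline arrangements, \emph{Pacific J. Math.} 40 (1972), 617--622.

\bibitem{KL}
M.~E.~Kroeker and B.~Lund, Ordinary lines, point degrees, and matroid density, arXiv:2610.21415.

\bibitem{Melchior}
E.~Melchior, \"Uber Vielseite der projektiven Ebene, \emph{Deutsche Math.} 5 (1941), 461--475.

\bibitem{Motzkin}
T.~Motzkin, The lines and planes connecting the points of a finite set, \emph{Trans. Amer. Math. Soc.} 70 (1951), 451--464.

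\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{Sylvester}
J.~J.~Sylvester, Mathematical Question 11851, \emph{Educational Times} 59 (1893), 98.

\end{thebibliography}

\end{document}
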